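# Feedback Loops in Central Pattern Generators: Proofs of Selection by Chaos and Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

In well-studied invertebrate central pattern generators (CPGs), every neuron both sends and receives connections. Simulations of three-neuron circuits by Huerta, Varona, Rabinovich and Abarbanel suggested that chaos in the individual neurons favors this architecture when the CPG drives a pump. We prove such a selection principle for any number of Hindmarsh–Rose neurons, optimizing over synaptic kinetics.

If one neuron reaches all the others and every neuron lies on a feedback loop, the circuit can match the transport of an ideal external controller. With weak synapses, regular neurons need no loops to do this. A chaotic neuron without input lowers the optimum, unless its chaotic motion is itself part of an optimal regime. For a sharply tuned three-segment pump the loss exceeds 54% at every synaptic strength.

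We also show that weak synapses can hold a rhythm built on a saddle cycle exactly when every neuron lies on a loop. In the presence of noise, the number of neurons needed to cut all loops must grow in proportion to the size of the circuit.

## 1 Introduction

A CPG is a small circuit of neurons that drives muscles rhythmically. Huerta, Varona, Rabinovich and Abarbanel [1] asked why such circuits contain no neuron that is left without feedback. They connected three model neurons to a pump and scanned $3^6$ sets of conductances. Circuits containing a neuron without input were among the best pumps when the neurons were regular, but not when they were chaotic. Noise did not remove these circuits in the regular case.

That result is numerical and concerns one circuit size and one pump. Its statistic counts neurons that lack input, so it does not explain the absence of neurons that lack output. The later studies known to us, on selection by information gain [2] and on the advantages of irregular neurons [3,4], are also numerical.

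Here we examine a sharper hypothesis: *a chaotic neuron needs a path that returns its own output to it, and such paths suffice for optimal performance.* Theorem 1 proves sufficiency. Theorems 2 and 3 prove the contrast between regular and chaotic neurons, with an exact constant for an explicit pump. Theorem 4 proves that weak synapses need the loops to hold a saddle rhythm, and gives a further selection rule under noise.

We use several ideas from control theory. Small feedback can stabilize the cycles of a chaotic system [5]. Separate controllers can signal to each other through the system they control [6]. Loop conditions govern linear stabilization with restricted connections [7].

The closest graph criterion is due to Belabbas, Bivziuk, Liberzon and Zharnitsky [8]. They show that $x_{k+1}=(I+A_k)x_k$, with $A_k$ supported on a graph, can be driven to zero exactly when every node lies on a directed cycle. Their system is linear, and its unrestricted coefficients follow an external schedule. A CPG is nonlinear, has bounded conductances, and must generate its own timing. Our noise bound is related to signal-to-noise and data-rate limits on stabilization [9,10].

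## 2 The model neurons

We use the Hindmarsh–Rose neuron [11] in the scaling of [1]:

$$
\begin{aligned}
\dot x&=4y+1.5x^2-0.25x^3-2z+I_0-u\,\vartheta(x),\\
\dot y&=0.5-0.625x^2-y,\\
\dot z&=\mu(2x+6.4-z).
\end{aligned}\tag{1}
$$

Here $x$ is the voltage, $u$ is the total synaptic conductance, and $\vartheta(x)=1+\tanh((x+a)/b)$. Positive $u$ is inhibitory. We allow any $I_0$ and any $0<\mu<1$. With $X=(x,y,z)$, we write $F(X)$ for the vector field of the isolated neuron, which has $u=0$.

Fix a bounded open operating region $D\subset\mathbb R^3$. Let $\mathcal A$ be the union of the complete isolated orbits in $\overline D$, and assume $\mathcal A\subset D$.

- The neuron is **regular** if $\mathcal A$ is a linearly stable limit cycle whose phase response $Z(t)$ to the input $u$ is not constant.
- It is **chaotic** if the orbits that stay in $D$ have positive volume and almost all of them have time averages given by one mixing measure $\nu$, which is not a point mass.
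- A **saddle cycle** is a periodic orbit of period $T$ with multipliers $1,\Lambda,\Lambda'$, where $|\Lambda'|<1<|\Lambda|=e^{\lambda T}$.

These properties are hypotheses. We do not prove them for particular parameter values.

A synapse from neuron $j$ to neuron $i\ne j$ has finitely many gating variables and a smooth readout:

$$
\tau_l\dot r_l=r_\infty(x_j)-r_l\quad(1\le l\le M),\qquad
u_{ij}=H_{ij}(r_1,\dots,r_M),\qquad u_i=\sum_j u_{ij}.\tag{2}
$$

The function $r_\infty$ is an increasing tanh sigmoid with values in $(0,1)$. The synapse of [1] has $M=1$ and linear $H$. A synapse sees only the presynaptic voltage and has no external clock.

## 3 The models for the CPG and the pump

A CPG consists of $N\ge2$ neurons and synapses on the edges of a directed graph $G$. Throughout, $G$ has a **root**, a neuron from which all the others can be reached.

The throughput $\varphi$ of the pump is a function of the past voltages $x_1,\dots,x_N$. We assume only fading memory: $\varphi$ is continuous under uniform convergence of bounded histories on finite time intervals. The transport is

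$$
\Phi=\limsup_{t\to\infty}\frac1t\int_0^t\varphi\,dt'.
$$

Fix a bounded open interval $J$ of allowed conductances. The choice $J=(0,g)$ permits only inhibition. A trajectory with continuous inputs is **admissible** if each $(X_i,u_i)$ stays in a compact subset of $D\times J$. We compare two quantities.

- $\Phi^*(J)$ is the supremum of $\Phi$ over all admissible trajectories. It is the performance of an experimenter who controls every input.
- $\Phi_G(J)$ is the supremum of the levels that some choice of synapses on $G$ reaches, along admissible trajectories, from a set of initial states of positive volume. A neuron without input has $u_i=0$, and we waive the condition $u_i\in J$ for it.

Our explicit example is a pipe of three unit segments with areas $A_i=1+\epsilon h_i$, in the lubrication approximation [12]. Let $q_i$ be the mean flux in segment $i$. Mass conservation and zero net pressure drop give

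$$
q_{i+1}-q_i=-\tfrac12(\dot A_i+\dot A_{i+1}),\qquad \sum_i q_i/A_i^2=0.
$$

To first order,

$$
(q_1,q_2,q_3)=\tfrac\epsilon6\big(2\dot h_1+3\dot h_2+\dot h_3,\ \ \dot h_3-\dot h_1,\ \ -\dot h_1-3\dot h_2-2\dot h_3\big).
$$

At second order the common time average satisfies $3\langle q\rangle=2\epsilon\sum_i\langle h_iq_i\rangle$. Dropping the factor $2\epsilon^2/9$, we therefore take

$$
\varphi=2h_1\dot h_2+2h_2\dot h_3+h_1\dot h_3.\tag{3}
$$

Each wall is a damped oscillator driven by its neuron:

$$
h_i=\operatorname{Im}w_i,\qquad \dot w_i=(\mathrm i\omega-\beta)w_i+\beta\,m(x_i).\tag{4}
$$

The muscle drive $m$ is continuous with values in $[0,1]$. Small $\beta>0$ means sharp tuning to the frequency $\omega>0$.

## 4 Analysis of solutions

We distinguish the following topologies. The first three follow [1].

- **Open:** some neuron has no input.
- **Semi-open:** some neuron has no output.
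- **Closed:** every neuron has both.
- **Fully closed:** every neuron lies on a directed loop.

The last two coincide for $N\le4$. Indeed, a neuron of a closed graph that lies on no loop must have disjoint loops upstream and downstream of it.

We ask two questions:

- What transport can each topology reach with regular and with chaotic neurons?
- Which topologies can hold a rhythm in the presence of noise?

### Transport in fully closed circuits

**Theorem 1.** *Let $G$ be fully closed. Every periodic admissible trajectory can be approximated uniformly by an exponentially stable periodic orbit of a CPG on $G$, with the same period. The conductances $u_i$ lie in $J$ in every state, and every synapse is inhibitory if $J\subset(0,\infty)$. Moreover,*

$$
\Phi_G(J)=\Phi^*(J).
$$

Call a $T$-periodic admissible trajectory $(X_i^*,u_i^*)$ **simple** if every $x_i^*$ is a trigonometric polynomial of minimal period $T$.

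**Lemma 1.** *Simple trajectories approximate every periodic admissible trajectory, and the supremum of their transports is $\Phi^*(J)$. On a simple trajectory each $u_i^*$ is analytic and nonconstant.*

*Proof.* A periodic $C^1$ voltage determines unique periodic $y,z$ through (1), and then $u=(F_1(X)-\dot x)/\vartheta(x)$. These depend continuously on $x\in C^1$. Approximating each voltage by a trigonometric polynomial with nonzero first harmonic proves the first claim.

Now take any admissible trajectory and $d>0$. By compactness there are times $t_1\ll t_2$ at which all the $(X_i,u_i)$ agree to within $d$, and between which the mean throughput exceeds $\Phi-d$. Change each $x_i$ on the last unit of time, by $O(d)$ in $C^1$, so that it extends periodically.

Let $\Delta$ be the difference between the new periodic $y$ and the old $y$. Then $\dot\Delta=-\Delta+O(d)$ and $\Delta(t_2)-\Delta(t_1)=O(d)$. Hence $\Delta=O(d)$ uniformly in $t_2-t_1$. The same holds for $z$, and therefore for $u$. The new trajectory is admissible for small $d$. By fading memory, its transport approaches $\Phi$ or more as $d\to0$ and $t_2-t_1\to\infty$.

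Finally, suppose $x^*$ has degree $n\ge1$. Then $P=F_1(X^*)-\dot x^*$ has degree exactly $3n$, and

$$
2u^*=P\,\big(1+e^{-2(x^*+a)/b}\big).
$$

By Picard's theorem the last factor has complex zeros. A constant $u^*$ would thus be zero, which forces $P=0$, a contradiction. ∎

Along a simple trajectory, perturbations $V$ of one neuron's state and $v$ of its input obey

$$
\begin{aligned}
\dot V^x&=p(t)V^x+4V^y-2V^z-\vartheta(x^*)v,\\
\dot V^y&=-1.25x^*V^x-V^y,\\
\dot V^z&=2\mu V^x-\mu V^z,
\end{aligned}\tag{5}
$$

with $p$ periodic. The next lemma shows that a neuron can be read, steered, and used as a relay.

**Lemma 2.** *Let $\Omega$ be a bounded time interval.*

(a) *If $v=c\,\dot u^*$ on $\Omega$, then $c$ and $V$ are determined linearly by $V^x|_\Omega$.*

(b) *Smooth inputs supported in $\Omega$ can take $V$ from zero to any value.*

(c) *There are smooth inputs $v_1,v_2,v_3$ supported in $\Omega$, each taking $V$ from zero back to zero, with the following property. If $v=c\,\dot u^*+\sum_kE^kv_k$, then $E\in\mathbb R^3$ is determined linearly by $V^x|_\Omega$, whatever $c$ and the initial $V$ are.*

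*The readings in (a) and (c) can be taken as integrals against bounded functions.*

*Proof.* (a) If $V^x=0$ on $\Omega$, then $V^y=c_1e^{-t}$ and $V^z=c_2e^{-\mu t}$, and

$$
c\,\vartheta(x^*)\dot u^*=4c_1e^{-t}-2c_2e^{-\mu t}.
$$

By analyticity this holds for all $t$. The left side is periodic, so $c_1=c_2=0$. Lemma 1 then gives $c=0$.

(b) Otherwise a nonzero solution of the adjoint equation has zero first component on $\Omega$. Its other components are $c_1e^t$ and $c_2e^{\mu t}$. The first adjoint equation gives $1.25c_1x^*=2\mu c_2e^{(\mu-1)t}$. Analyticity and periodicity again force $c_1=c_2=0$.

(c) The inputs that return $V$ to zero have finite codimension. With zero initial state, the map $v\mapsto V^x$ is injective by (5). We can therefore choose three such inputs whose responses are independent modulo the four-dimensional space of responses in (a). Dual bases in $L^2(\Omega)$ supply all the readings. ∎

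The next lemma realizes a prescribed linear response by a synapse of the form (2). Approximation by a filter bank with a static readout is a classical idea [13]. Here we also need to match the periodic output exactly. For a kernel that is $T$-periodic in $t$, put

$$
\|K\|=\int_0^T\!\!\int_0^\infty|K(t,s)|\,e^{s/2}\,ds\,dt.
$$

**Lemma 3.** *Let $x^*$ be smooth with minimal period $T$, let $u^\circ$ be smooth and $T$-periodic, and let $\varepsilon>0$. Some synapse has steady output $u^\circ$ under the voltage $x^*$, and its output always lies within $\varepsilon$ of the range of $u^\circ$. Suppose also that $\|K\|<\infty$ and*

$$
\int_0^\infty K(t,s)\,\dot x^*(t-s)\,ds=\dot u^\circ(t).\tag{6}
$$

*Then the synapse can be chosen so that its linear response to voltage perturbations has a kernel $\tilde K$ with $\|\tilde K-K\|<\varepsilon$.*

*Proof.* Take $\tau_l=1/l$. The steady gating variables are

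$$
r_l^*(t)=\int_0^\infty le^{-ls}\,r_\infty(x^*(t-s))\,ds.
$$

By the Weierstrass theorem in the variable $e^{-s}$, these integrals for all $l\ge1$ determine the history. The infinite vector $r^*(t)$ thus separates distinct phases and has nonzero derivative. By compactness, its first $M_0$ coordinates already trace an embedded circle for some $M_0$.

Let $M\ge M_0$, and let $k(t)\in\mathbb R^M$ be smooth and periodic with $k\cdot\dot r^*=\dot u^\circ$. Such $k$ exist because $\dot r^*\neq0$. Near the circle define

$$
H(r)=u^\circ(t)+k(t)\cdot(r-r^*(t)),
$$

where $r^*(t)$ is the point of the circle nearest to $r$. On the circle, $H=u^\circ$ and $\nabla H=k$. Interpolating to the constant $u^\circ(0)$ outside a thin tube gives the range condition. The response kernel is

$$
\tilde K(t,s)=r_\infty'(x^*(t-s))\sum_{l\le M}k_l(t)\,le^{-ls}.
$$

The prefactor lies between positive constants. Without the constraint on $k$, such kernels are therefore dense for $\|\cdot\|$, again by the Weierstrass theorem.

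Choose one close to $K$. By (6), the smooth defect $\dot u^\circ-k\cdot\dot r^*$ has $L^1$ norm $O(\|\tilde K-K\|)$. Remove it by adding to $k$ the defect times $\dot r^*_{\le M_0}/|\dot r^*_{\le M_0}|^2$. Since $M_0$ is fixed, the kernel changes by $O(\|\tilde K-K\|)$. ∎

*Proof of Theorem 1.* By Lemma 1 it suffices to stabilize a simple trajectory. Choose the time origin so that every $\dot x_i^*(0)\ne0$.

Choose a loop $C_i$ through each neuron $i$, and a spanning tree directed away from a root $o$. Let $\pi(i)$ be the parent of $i$ in the tree, and let $\pi(o)$ be the predecessor of $o$ on $C_o$.

Give each synapse into $i$, other than the one from $\pi(i)$, a constant nominal output. This constant is small and positive in the inhibitory case, and zero otherwise. The synapse from $\pi(i)$ supplies the rest of $u_i^*$.

*Step 1: design of the linear responses.* Divide the period into disjoint slots. The first is a reading slot. For each $i$, there follows one slot for each edge of $C_i$, in order starting from $i$. Put

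$$
\psi_i(n)=V_i^x(nT)/\dot x_i^*(0).
$$

During period $n$ the synapses act as follows.

1. Throughout the period, the synapse from $\pi(i)$ gives $i$ the input $c_i(n)\dot u_i^*$, where $c_i(n)=\psi_{\pi(i)}(n-1)$ was read in the previous period.
2. In the reading slot, each synapse leaving $i$ obtains $V_i(nT)$ and $c_i(n)$ by Lemma 2(a).
3. The first synapse of $C_i$ computes the value $\hat V_i$ that $V_i((n+1)T)$ would take under rule 1 alone. It forms the error
$$
E_i=\chi_i\dot X_i^*(0)-\hat V_i,\qquad \chi_o=\psi_o(n),\quad \chi_i=c_i(n)\ \ (i\ne o).
$$
4. Each synapse of $C_i$ except the last sends $E_i$ in its slot, and the next synapse reads it, by Lemma 2(c). These messages leave no trace in the relaying neurons.
5. The last synapse of $C_i$ applies an input, linear in $E_i$, that changes $V_i((n+1)T)$ by $E_i$. This is possible by Lemma 2(b).

Each synapse thus acts through a bounded periodic kernel $K_{ij}$ with memory at most $2T$. The time shift $V_i=\dot X_i^*$ is a solution with all $c_i=1$ and all $E_i=0$. Hence each kernel satisfies (6) for its nominal output.

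For every solution, $V_i((n+1)T)=\chi_i\dot X_i^*(0)$. Therefore

$$
\psi_o(n+1)=\psi_o(n),\qquad \psi_i(n+1)=\psi_{\pi(i)}(n-1)\quad(i\ne o).
$$

The root's phase spreads down the tree, so $V=\psi_o(0)\dot X^*$ for all $t\ge2NT$.

*Step 2: stability.* Let $\mathcal M$ be the period map on continuous histories of $V$, with norm $\sup_{s\le0}e^{s/2}|V(s)|$. Step 1 gives

$$
\mathcal M^n=\Pi+O(e^{-nT/2}),
$$

where $\Pi$ is a rank-one projection onto $\dot X^*$. So $\mathcal M$ has the simple eigenvalue 1, and the rest of its spectrum has modulus at most $e^{-T/2}$.

Realize the kernels by Lemma 3 with small $\varepsilon$. The simple trajectory is then an exact orbit of the autonomous CPG, and the range and sign conditions hold. By Gronwall's inequality the new period map is close to $\mathcal M$ in operator norm. Its spectrum outside the disc of radius $e^{-T/4}$ is therefore one simple eigenvalue. That eigenvalue is 1, because $\dot X^*$ is still a solution.

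Now consider a generalized Floquet solution of the finite-dimensional CPG whose multiplier has modulus at least 1. It grows at most polynomially as $t\to-\infty$. Its gating components are then convolutions of its voltages, so its $V$ part is a nonzero generalized eigenvector of the period map.

Consequently, 1 is a simple Floquet multiplier and all others lie inside the unit circle. The orbit is exponentially stable with asymptotic phase, and an open set of initial states shares its transport. Lemma 1 gives $\Phi_G\ge\Phi^*$. The reverse inequality holds by definition. ∎

### Transport with regular and chaotic neurons

We first consider weak synapses of either sign. Put

$$
\Phi_G^0=\lim_{g\downarrow0}\Phi_G((-g,g)).
$$

Let $\Phi_{\max}$ be the largest mean throughput among invariant probability measures of $N$ uncoupled neurons on $\mathcal A^N$. For chaotic neurons, let $\Phi_k$ be the largest among those whose $k$th marginal is $\nu$. Both maxima exist by compactness.

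**Theorem 2.** *Every topology has $\Phi_G^0\le\Phi_{\max}$, and the following hold.*

(a) *If $G$ is fully closed, then $\Phi_G^0=\Phi_{\max}$.*

(b) *If the neurons are regular, then $\Phi_G^0=\Phi_{\max}$ for every $G$.*

(c) *If the neurons are chaotic and neuron $k$ has no input, then $\Phi_G^0\le\Phi_k$. This is strictly below $\Phi_{\max}$ unless some optimal measure has $k$th marginal $\nu$.*

*Proof.* Take admissible trajectories with bounds $g_n\to0$. They lie in one compact space of uniformly Lipschitz paths. Average the time shifts of the $n$th trajectory along times that realize its transport. This gives a shift-invariant measure whose mean throughput equals that transport.

Any limit of these measures is carried by complete orbits of uncoupled neurons, which proves the upper bound. In case (c), every set of initial states of positive volume contains one for which neuron $k$ has averages $\nu$. Choosing such trajectories gives a limit with $k$th marginal $\nu$. This proves (c).

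For (a), Birkhoff's theorem gives an uncoupled orbit with transport $\Phi_{\max}$. It is admissible for every $g$, so Theorem 1 applies.

For (b), let $\gamma$ be the limit cycle. The ergodic measures are carried by the rhythms $X_i=\gamma(t+\theta_i)$, so one such rhythm is optimal.

We use Malkin's theorem [14]. Let $f$ have the period $T$ of $\gamma$, and suppose $\theta\mapsto\int_0^TZ(t+\theta)f(t)\,dt$ has a zero at $\theta_i$ with negative slope. Then, for small $\varepsilon>0$, the input $\varepsilon f$ produces a linearly stable $T$-periodic solution that tends to $\gamma(t+\theta_i)$ as $\varepsilon\to0$.

The choice $f(t)=-\dot Z(t+\theta_i)$ gives a zero with slope $-\int\dot Z^2<0$. Let the root run freely, and use Lemma 3 to deliver these inputs along a spanning tree. Set the other synapses to zero. The variational equation is block triangular, and only the root contributes a unit multiplier. The resulting orbit is stable and arbitrarily close to the optimal rhythm. ∎

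In particular, suppose the optimal regimes are periodic, as is typical in related optimization problems for chaotic systems [15]. Then, with sufficiently weak synapses, there is a range of demands that every fully closed topology of chaotic neurons can meet and no open topology can.

For the explicit pump we need neither periodic optimality nor weak synapses.

**Theorem 3.** *Let three chaotic neurons drive the pump (3)–(4), and let $J$ be arbitrary. Suppose $m(x(t))$ has a nonzero Fourier coefficient at frequency $\omega$ on some periodic admissible trajectory of one neuron. For every open $G$ and every closed $G'$,*

$$
\limsup_{\beta\to0}\frac{\Phi_G(J)}{\Phi_{G'}(J)}\le\frac{2}{(3+\sqrt3)(3/4)^{1/4}}=0.454\ldots
$$

*For $G=(1\to2\rightleftarrows3)$ the ratio converges to this value.*

*Proof.* By Theorem 1, $\Phi_{G'}=\Phi^*$. Equation (4) gives $h_i\dot h_j-h_j\dot h_i=\omega\operatorname{Im}(w_i\bar w_j)$. Hence

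$$
\Phi=\tfrac\omega2\langle Q\rangle,\qquad Q=\operatorname{Im}(2w_1\bar w_2+2w_2\bar w_3+w_1\bar w_3).
$$

Let $R^2$ be the supremum of the upper time average of $|w|^2$ over admissible trajectories of one neuron. The filter (4) has gain 1 at frequency $\omega$, so $R$ stays bounded away from zero as $\beta\to0$.

Let $\rho^2=\langle|w|^2\rangle$ for the isolated chaotic neuron. Write $\bar m$ and $C(s)$ for the mean and autocovariance of $m(x)$ under $\nu$. Then

$$
\rho^2\le\frac{\beta^2\bar m^2}{\beta^2+\omega^2}+\frac\beta2\int_{-\infty}^\infty e^{-\beta|s|}|C(s)|\,ds.
$$

Mixing gives $C(s)\to0$, so $\rho\to0$. An open rooted graph has exactly one neuron without input. The Cauchy–Schwarz inequality therefore gives

$$
\Phi_G\le\tfrac\omega2(2R^2+4\rho R).\tag{7}
$$

For a lower bound on $\Phi^*$, note that $|w|\le1$ in the steady state and $|\frac{d}{dt}(e^{-\mathrm i\omega t}w)|\le2\beta$. Thus $w(t\pm\alpha/\omega)=e^{\pm\mathrm i\alpha}w(t)+O(\beta)$.

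Take a trajectory that nearly attains $R$, and give the three neurons its time shifts by $\alpha/\omega$, $0$ and $-\alpha/\omega$. Then

$$
\Phi^*\ge\tfrac\omega2\,c_*R^2-O(\beta),\qquad c_*=4\sin\alpha+\sin2\alpha.
$$

Choosing $\cos\alpha=(\sqrt3-1)/2$ gives $c_*=(3+\sqrt3)(3/4)^{1/4}$. Together with (7), this proves the bound.

For sharpness, put $d_1=\sin\alpha(1+\cos\alpha)$ and $d_2=2\sin\alpha$, so that $2d_1+d_2=c_*$. The Hermitian form

$$
d_1|w_1|^2+d_2|w_2|^2+d_1|w_3|^2-Q
$$

has leading minors $d_1>0$, $d_1d_2-1>0$ and $d_1^2d_2-2d_1-d_2/4=0$. It is therefore nonnegative, and $\Phi^*\le\frac\omega2c_*R^2$.

On $1\to2\rightleftarrows3$, silence the synapse from neuron 1. Apply Theorem 1 to the remaining pair with throughput $2h_2\dot h_3$, using a shift by $\pi/(2\omega)$. This gives $\Phi_G\ge\frac\omega2(2R^2-3\rho R)-O(\beta)$. ∎

### The effect of noise

As in [1], add white noise $\sigma\dot W_i$ to each voltage equation. Take the noises independent, and assume $|u_i|\le g$ in every state. Solutions exist for all time because $X\cdot F(X)\le C(1+|X|^2)$. Draw the initial neuron states uniformly from $D$ and the gating variables uniformly from $[0,1]$, all independently.

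Fix a cycle $\gamma\subset D$ of period $T$, lags $\theta_i$, and a tolerance $\delta$. The CPG **holds the rhythm** in beat $n$ if, for some common phase $\phi_n$,

$$
|X_i(t)-\gamma(t+\theta_i+\phi_n)|\le\delta\qquad\text{for all }i\text{ and }nT\le t\le(n+1)T.
$$

The phase may drift from beat to beat. Let $P_n$ be the probability of holding the first $n$ beats. The **failure rate** is

$$
\kappa=\liminf_{n\to\infty}\frac{-\log P_n}{nT}.
$$

For a set $S$ of neurons, let $n(S)$ count the neurons that lie on no loop once all inputs to $S$ are deleted.

**Theorem 4.**

(a) *Let $\gamma$ be a saddle cycle and $0<\lambda'<\lambda$. There is $\delta_0>0$, independent of $N$, $G$ and $\sigma$, such that for $\delta,g\le\delta_0$ every CPG and every $S$ satisfy*

$$
\sqrt\kappa\ \ge\ \sqrt{\lambda'\,n(S)}-\sqrt{2|S|}\,\frac g\sigma.\tag{8}
$$

*For $S=\emptyset$ the last term is absent, and $\sigma=0$ is allowed.*

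(b) *Suppose that $G$ is fully closed, or that the neurons are regular. For any $\delta,g>0$ there are synapses and a constant $c>0$ such that $\kappa\le e^{-c/\sigma^2}$ for all small $\sigma$.*

**Lemma 4.** *In the setting of (a), fix any input $|u(t)|\le g$ and any noise path for one neuron. The initial states from which it holds $n$ beats have volume at most $Ce^{-\lambda'nT}$. The constant $C$ is independent of the input and the noise.*

*Proof.* Let $M(\phi)$ be the monodromy matrix at $\gamma(\phi)$. Decompose a vector $\Delta$ along its eigenvectors. Write $|\Delta|_u$ for the length of the unstable component and $|\Delta|_c$ for the sum of the other two lengths. The unstable cone at $\phi$ is $\{|\Delta|_c\le|\Delta|_u\}$.

Take two solutions that hold $n$ beats, and let $\Delta_k$ be their difference at time $kT$. Let $\phi_k$ be the phases of the first solution, with its lag absorbed. Then $\phi_{k+1}-\phi_k=O(\delta)$ modulo $T$.

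Suppose $|\Delta_k|\le d$ and $\Delta_k$ lies in the cone at $\phi_k$. The noise cancels in the difference, so Gronwall's inequality gives

$$
\Delta_{k+1}=\big(M(\phi_k)+O(d+\delta+g)\big)\Delta_k.
$$

For small $d,\delta,g$, the vector $\Delta_{k+1}$ lies in the next cone and $|\Delta_{k+1}|_u\ge e^{\lambda'T}|\Delta_k|_u$.

Its endpoints are $O(d)$ apart, and both lie within $\delta$ of $\gamma$. The tangent of $\gamma$ has no unstable component, so $|\Delta_{k+1}|_u=O(\delta+d^2)$. The cone condition then gives $|\Delta_{k+1}|\le d$, provided we choose $d$ small first and then $\delta_0\ll d$.

By induction, if $\Delta_0$ is in the cone and $|\Delta_0|\le d$, then $|\Delta_0|\le Ce^{-\lambda'nT}$.

Cover the $\delta$-neighborhood of $\gamma$ by finitely many balls of diameter $d$. In each ball, one fixed direction lies in all the relevant cones. On each line in that direction, the successful initial states have diameter at most $Ce^{-\lambda'nT}$. Fubini's theorem completes the proof. ∎

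*Proof of Theorem 4.* (a) Let $\mathbb P$ be the law of the CPG. Let $\mathbb Q$ be its law when the synaptic currents into $S$ are removed, with the gating variables still running. Let $B$ be the event of holding $n$ beats, and put $t=nT$.

Order the $n(S)$ neurons that lie on no remaining loop so that ancestors come first. Under $\mathbb Q$, the input to each of them does not depend on its own initial state, or on those later in the order.

Condition on all noises and on all other initial data. Integrate over these $n(S)$ initial states from last to first. Lemma 4 gives

$$
\mathbb Q(B)\le C'e^{-b_0t},\qquad b_0=\lambda'n(S).
$$

For $S=\emptyset$ this is the claim, including the case $\sigma=0$.

Otherwise apply Girsanov's theorem. The removed drifts, divided by $\sigma$, are $-u_i\vartheta(x_i)/\sigma$ for $i\in S$. Since $\vartheta<2$, half the sum of their squares is at most $b_1=2|S|g^2/\sigma^2$. Thus $L=d\mathbb P/d\mathbb Q$ on $[0,t]$ satisfies $\mathbb E_{\mathbb Q}L^p\le e^{p(p-1)b_1t}$ for $p>1$. Hölder's inequality gives

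$$
P_n\le e^{(p-1)b_1t}\,\mathbb Q(B)^{1-1/p}.
$$

If $b_0>b_1$, take $p=\sqrt{b_0/b_1}$ to obtain $\kappa\ge(\sqrt{b_0}-\sqrt{b_1})^2$. If $b_0\le b_1$, then (8) is trivial.

(b) Theorem 1, or the construction in Theorem 2(b), gives an exponentially stable orbit within $\delta/2$ of the rhythm. By stability and Gronwall's inequality, there are a neighborhood $U$ of this orbit, an integer $q$ and $d>0$ with the following property. A solution starting in $U$ holds $q$ beats and ends in $U$ whenever all the increments of $\sigma W_i$ from the starting time stay below $d$ during those beats.

By the reflection principle, this noise condition fails with probability at most $p_0=4Ne^{-d^2/(2\sigma^2qT)}$. The initial state lies in $U$ with positive probability. Hence $\kappa\le-\log(1-p_0)/(qT)$. ∎

Theorem 4 has three consequences.

**Exactly the fully closed topologies survive.** For a saddle rhythm and weak synapses, every other topology has $\kappa\ge\lambda'$, however small the noise. Without noise, its initial states that hold the rhythm forever have zero volume. This excludes open and semi-open circuits, and also closed circuits in which a neuron merely bridges two loops. For regular neurons, part (b) shows that weak noise excludes no topology.

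**A sustained demand selects the same class.** Suppose a saddle rhythm is, up to time shift, the only uncoupled orbit in $\mathcal A^N$ whose mean throughput is at least $\Phi_0$ in every window of length $T$. Take $\sigma=0$, and let $\varepsilon$ and $g$ be small. Then a topology can deliver $\Phi_0-\varepsilon$ in every late window, admissibly and from initial states of positive volume, exactly when it is fully closed.

Sufficiency follows from Theorem 1. For necessity, such a trajectory must hold the rhythm in all late beats. Otherwise, shifting to failed beats and letting $\varepsilon,g\to0$ would produce a different uncoupled orbit meeting the demand. The zero-volume statement then applies, since the flow pulls null sets back to null sets.

**Noise selects among fully closed topologies.** Let $f(G)$ be the smallest number of neurons that meet every loop, the feedback vertex number (compare [16]). Taking such a set as $S$ gives $n(S)=N$. By (8),

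$$
\kappa\le\frac{\lambda'N}{4}\quad\Longrightarrow\quad f(G)\ge\frac{\lambda'\sigma^2}{8g^2}\,N.
$$

A directed ring has $f=1$. At fixed $g$ and $\sigma$, its failure rate per neuron is therefore at least $\lambda'-o(1)$ as $N\to\infty$.

Linear growth of $f(G)$ is also enough, for a suitable architecture. Let one reciprocally connected pair drive $\ell$ other such pairs, all with identical synapses and lags. Conditional on the driving pair, the driven pairs are independent and identically distributed. Jensen's inequality then gives

$$
P_n\ge\big(P_n^{(4)}\big)^\ell,
$$

where $P_n^{(4)}$ refers to the driver and one driven pair. We use a tolerance in $P_n^{(4)}$ smaller by a fixed factor, so that the phases of all these subcircuits agree closely enough through their common driver. Part (b) now gives $\kappa/N\le e^{-c/\sigma^2}$, with $c$ independent of $N$.

## 5 Conclusion

The selection observed in [1] has a rigorous counterpart at every circuit size. One feedback loop through each neuron is enough to match ideal external control. Regular neurons with weak synapses reach that optimum without loops, whereas a chaotic neuron without input generally falls short of it. For holding a saddle rhythm, the exact condition is that each neuron lies on a loop. Noise then favors many loops, such as reciprocal pairs, over one long ring.

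These results have several limits. The upper bounds on performance cover the one-variable synapses of [1], but our constructions use more gating variables and possibly steep readouts. They give local stability, with no estimate of the basin size. The explicit pump is our own, and we have not verified fading memory for the pump of [1].

For semi-open circuits we have proved failure to hold a rhythm or a sustained demand, but no gap in long-time mean transport. That proof requires weak synapses, and stronger feedforward coupling can propagate rhythms [17]. Whether one-variable synapses can reach the optimum of Theorem 1 remains open.
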